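\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\modd}{mod}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\DA}{\mathcal{D}_A}
\newcommand{\CA}{\mathcal{C}_A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Cluster-tilted algebras as relation-extensions,\\
without the tilting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Assem, Br\"ustle and Schiffler proved that the cluster-tilted algebras are
exactly the algebras $C\ltimes\Ext^2_C(DC,C)$ with $C$ tilted. We give a
simpler proof. It rests on one short exact sequence of bimodules ending in
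$DC$, and uses neither the Brenner--Butler theorem nor the derived category
of $C$.
\end{abstract}

\section{Introduction}

The cluster category $\CA$ of a hereditary algebra $A$ goes back to
\cite{BMRRT}, see also \cite{CCS} for type $A_n$. It is obtained from the
bounded derived category $\DA$ of $A$ by passing to orbits under
$F=\tau^{-1}[1]$. The endomorphism algebras of its tilting objects are the
cluster-tilted algebras of \cite{BMR}. Assem, Br\"ustle and Schiffler
described them in terms of tilted algebras alone.

\begin{theorem}[\cite{ABS}]\label{intro}
Up to isomorphism, the cluster-tilted algebras are exactly the
relation-extensions $C\ltimes\Ext^2_C(DC,C)$ of the tilted algebras $C$.
\end{theorem}

The heart of this theorem is an isomorphism of $C$-$C$-bimodules
\begin{equation}\label{heart}
\Hom_{\DA}(T,FT)\cong\Ext^2_C(DC,C),
\end{equation}
where $T$ is a tilting $A$-module and $C=\End_A(T)$. In \cite{ABS}, it is
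derived from Happel's theorem that $A$ and $C$ are derived equivalent
\cite{H}, together with the description of the Auslander--Reiten translation
in the derived category of $C$. Ringel sketched a module-theoretic proof in
\cite[Part III]{R1}. It goes through a universal extension of $\tau T$, the
equivalence of the Brenner--Butler theorem, and a comparison of $DC$ with
$\Ext^1_A(T,\tau T)$.

We show that no equivalence of categories is needed for \eqref{heart}. The
Nakayama functor turns a projective resolution of $T$ into a morphism
$I'\to I$ of injective modules, and both sides of \eqref{heart} are the
cokernel of
\[\Ext^1_A(I,T)\longrightarrow\Ext^1_A(I',T).\]
For the left side this is immediate. For the right side it comes from an
exact sequence
\[0\to\Hom_A(T,I')\to\Hom_A(T,I)\to DC\to0,\]
which merely restates that $\Ext^1_A(T,T)=0$. We use the resolution starting
with $T\otimes_kA\to T$, so that every map respects both actions of $C$ by
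construction. The only result of tilting theory required is Bongartz' lemma
that the two usual definitions of a tilting module agree.

The simplification lies in this step. The computation in \cite{ABS} is very
short once Happel's theorem is granted, whereas two comparisons of cokernels
replace here both that computation and the theorem behind it. The two other
steps follow known ideas. The first writes $\End_{\CA}(\tilde T)$ as a
trivial extension and is due to Zhu \cite[3.1]{Z}. The second reduces tilting
objects to tilting modules. It is quoted in \cite{ABS} from
\cite[3.3]{BMRRT}, and we prove it by a recipe of Ringel
\cite[Section 15]{R2}, carried out with reflections instead of slices. Both
steps are proved in full.

Section \ref{sec2} establishes the bimodule isomorphism, and Section
\ref{sec3} deduces Theorem \ref{intro}. Each ends with an example.

\section{Relation-extension algebras}\label{sec2}

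\subsection{Definitions}

We keep the conventions of \cite{ABS}: the field $k$ is algebraically closed,
algebras are finite dimensional, basic and connected, modules are finitely
generated right modules, and $D=\Hom_k(-,k)$. We write $\add T$ for the class
of direct summands of finite direct sums of copies of $T$. The indecomposable
projective, indecomposable injective and simple modules at a point $x$ are
$P_x$, $I_x$ and $S_x$.

Extension groups of bimodules are computed for the underlying right modules.
If $C$ acts on the left of $X$ and $Y$, then $\Ext^i(X,Y)$ is a
$C$-$C$-bimodule, with left action coming from $Y$ and right action coming
from $X$. For a $C$-$C$-bimodule $M$, the trivial extension $C\ltimes M$ is
the algebra $C\oplus M$ in which $M$ is an ideal of square zero.

\begin{definition}[\cite{ABS}]\label{def}
The \emph{relation-extension} of an algebra $C$ of global dimension at most
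two is $C\ltimes\Ext^2_C(DC,C)$.
\end{definition}

Let $A$ be a hereditary algebra with $n$ simple modules. An $A$-module $T$ is
\emph{tilting} if $\Ext^1_A(T,T)=0$ and $T$ has $n$ indecomposable summands
up to isomorphism. Its endomorphism algebra is then called \emph{tilted}.
Tilted algebras have global dimension at most two, see \cite{HR} or
\ref{remarks}(b). This makes Definition \ref{def} applicable to them, but is
not otherwise used.

For the rest of this section, $T$ is a tilting $A$-module and $C=\End_A(T)$.
Thus $T$ is a $C$-$A$-bimodule, and we have a functor
\[H=\Hom_A(T,-):\modd A\to\modd C,\qquad HT=C.\]
By additivity, $H$ is fully faithful on $\add T$ and sends it to projective
modules.

\subsection{The images of the injectives}

Bongartz' lemma \cite[2.1]{Bo} states that every tilting module $T$ admits an
exact sequence $0\to A\to T^0\to T^1\to0$ with $T^0,T^1\in\add T$. We apply it
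to the tilting $A^{op}$-module $DT$ and dualise. This gives an exact sequence
\begin{equation}\label{bongartz}
0\to T_1\to T_0\to DA\to0,\qquad T_0,T_1\in\add T.
\end{equation}

Since $\Ext^1_A(T,T)=0$, a short exact sequence whose first term lies in
$\add T$ stays exact under $H$. Applying $H$ to extensions therefore defines
a linear map
\[h_M:\Ext^1_A(M,T)\to\Ext^1_C(HM,C).\]
As $H$ takes morphisms of such extensions to morphisms of extensions, $h_M$
is natural in $M$ and commutes with the endomorphisms of $T$. In particular,
if $M$ is a $C$-$A$-bimodule, then $h_M$ is a morphism of $C$-$C$-bimodules.
We need an easy case of a standard fact (compare \cite[VI.3]{ASS}).

\begin{lemma}\label{inj}
If $I$ is an injective $A$-module, then $\Ext^2_C(HI,C)=0$ and $h_I$ is
bijective.
\end{lemma}

\begin{proof}
By additivity, we may take $I=DA$. The image of \eqref{bongartz} under $H$ is
a projective resolution of $HI$ of length one. This gives the first assertion
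and a commutative diagram with exact rows
\[\minCDarrowwidth16pt
\begin{CD}
\Hom_A(T_0,T)@>>>\Hom_A(T_1,T)@>>>\Ext^1_A(I,T)@>>>0\\
@VV{\cong}V @VV{\cong}V @VV{h_I}V\\
\Hom_C(HT_0,C)@>>>\Hom_C(HT_1,C)@>>>\Ext^1_C(HI,C)@>>>0
\end{CD}\]
from which the second follows.
\end{proof}

\subsection{The bimodule $\Ext^2_C(DC,C)$}

Let $\nu=-\otimes^{L}_ADA$ be the Nakayama functor of
$\DA=\mathcal D^b(\modd A)$. We make $\Hom_{\DA}(\nu T,T[2])$ a
$C$-$C$-bimodule by setting $cfc'=c[2]\circ f\circ\nu(c')$.

\begin{theorem}\label{bimodule}
The $C$-$C$-bimodules $\Hom_{\DA}(\nu T,T[2])$ and $\Ext^2_C(DC,C)$ are
isomorphic.
\end{theorem}

\begin{proof}
Put $P=T\otimes_kA$. The multiplication map $P\to T$ gives an exact sequence
of $C$-$A$-bimodules
\begin{equation}\label{res}
0\to P'\to P\to T\to0.
\end{equation}
Over $A$, the module $P$ is free, so its submodule $P'$ is projective. Hence
the $C$-$A$-bimodules $I=P\otimes_ADA$ and $I'=P'\otimes_ADA$ are injective
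over $A$, and we have a triangle $I'\to I\to\nu T\to I'[1]$ whose maps commute
with the action of $C$. Apply $\Hom_{\DA}(-,T[2])$. Since $\Ext^2_A(I,T)=0$,
we get an exact sequence of bimodules
\begin{equation}\label{one}
\Ext^1_A(I,T)\to\Ext^1_A(I',T)\to\Hom_{\DA}(\nu T,T[2])\to0.
\end{equation}

Next, \eqref{res} stays exact under $D\Hom_A(-,T)$, because
$\Ext^1_A(T,T)=0$. For $X$ projective, the usual isomorphism
$D\Hom_A(X,Y)\cong\Hom_A(Y,X\otimes_ADA)$ is natural in $X$ and $Y$. We thus
obtain an exact sequence of $C$-$C$-bimodules
\[0\to HI'\to HI\to DC\to0.\]
Apply $\Hom_C(-,C)$. Since $\Ext^2_C(HI,C)=0$ by Lemma \ref{inj}, we get an
exact sequence of bimodules
\begin{equation}\label{two}
\Ext^1_C(HI,C)\to\Ext^1_C(HI',C)\to\Ext^2_C(DC,C)\to0.
\end{equation}
By the same lemma, $h_I$ and $h_{I'}$ identify the first map of \eqref{one}
with the first map of \eqref{two}. Their cokernels are therefore isomorphic.
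\end{proof}

\subsection{An example}

\begin{example}\label{ex}
Let $A$ be the path algebra of $1\to2\to3$ and $T=P_3\oplus P_1\oplus S_1$.
The composition $P_3\to P_1\to S_1$ vanishes, so $C$ is given by a path of
length two bound by a zero relation. As a vector space, the cokernel in
\eqref{one} can be computed from any projective resolution of $T$. The minimal
one gives $I'=I_2$ and $I=I_3\oplus I_1\oplus I_1$. Here $\Ext^1_A(I,T)=0$,
while $\Ext^1_A(I',T)$ is spanned by the class of
$0\to P_3\to P_1\to I_2\to0$. Thus $\Ext^2_C(DC,C)$ has dimension one. The
relation-extension is the oriented cycle of length three with radical square
zero.
\end{example}

\section{Cluster-tilted algebras}\label{sec3}

\subsection{Preliminaries}

Write $A=kQ$, where $Q$ is a connected acyclic quiver with $n$ points. The
autoequivalence $\nu$ is the Serre functor of $\DA$, that is,
$\Hom_{\DA}(X,\nu Y)\cong D\Hom_{\DA}(Y,X)$ naturally in $X$ and $Y$. We have
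$\tau=\nu[-1]$, so that $F=\nu^{-1}[2]$. The cluster category $\CA$ has as
objects the $F$-orbits $\tilde X$ of the objects $X$ of $\DA$, and
\[\Hom_{\CA}(\tilde X,\tilde Y)=\bigoplus_{i\in\mathbb Z}\Hom_{\DA}(X,F^iY).\]
The composition of $f:X\to F^iY$ and $g:Y\to F^jZ$ is $F^ig\circ f$. The shift
induces an autoequivalence of $\CA$, and $\Ext^1_{\CA}(\tilde X,\tilde Y)$
means $\Hom_{\CA}(\tilde X,\tilde Y[1])$. An object $\tilde T$ is
\emph{tilting} if $\Ext^1_{\CA}(\tilde T,\tilde T)=0$ and $\tilde T$ has $n$
indecomposable summands up to isomorphism. A \emph{cluster-tilted algebra} is
the endomorphism algebra of such an object.

We use the basic descriptions of $\DA$ and $\CA$, for which see \cite{H} and
\cite[Section 1]{BMRRT}.
\begin{itemize}
\item[(D)] Every object of $\DA$ is a direct sum of shifts of modules. For
modules $M,N$, we have $\Hom_{\DA}(M,N[j])=0$ unless $j\in\{0,1\}$. If $M$ is
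an indecomposable module, then $\tau^{-1}M$ is a module or some $P_x[1]$, and
$\tau M$ is a module or some $I_x[-1]$.
\item[(C)] The category $\CA$ is Krull--Schmidt. Its indecomposable objects
are represented, without repetition, by the indecomposable modules and the
objects $P_x[1]$.
\end{itemize}

\subsection{The orbit of a module}

Part (a) of the next lemma is in \cite[Section 1]{BMRRT}. Part (b) is Zhu's
observation \cite[3.1]{Z}, and its proof is essentially the one in \cite{ABS}.

\begin{lemma}\label{orbit}
Let $T$ be an $A$-module.
\begin{itemize}
\item[(a)] $\tilde T$ is a tilting object if and only if $T$ is a tilting
module.
\item[(b)] $\End_{\CA}(\tilde T)\cong\End_A(T)\ltimes\Hom_{\DA}(\nu T,T[2])$.
\end{itemize}
\end{lemma}

\begin{proof}
By (D), $F^iT$ is a direct sum of shifted modules $M[j]$, where $j\ge i$ if
$i\ge0$, and $j\le i$ if $i\le0$.

(a) It follows that $\Hom_{\DA}(T,F^iT[1])=0$ unless $i\in\{0,-1\}$. The two
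remaining terms are $\Ext^1_A(T,T)$ and
$\Hom_{\DA}(T,\nu T[-1])\cong D\Ext^1_A(T,T)$. By (C), $T$ and $\tilde T$ have
equally many non-isomorphic indecomposable summands.

(b) Likewise, $\Hom_{\DA}(T,F^iT)=0$ unless $i\in\{0,1\}$. So
$\End_{\CA}(\tilde T)$ is a graded algebra concentrated in degrees $0$ and
$1$. It is thus the trivial extension of $\End_A(T)$ by $\Hom_{\DA}(T,FT)$,
with action $cfc'=Fc\circ f\circ c'$. Since $\nu F\cong[2]$, the functor $\nu$
identifies this bimodule with $\Hom_{\DA}(\nu T,T[2])$.
\end{proof}

\subsection{Tilting objects come from modules}

We change the orientation of $Q$ by means of the reflection functors of
\cite{BGP}, in their derived form \cite{H}. We recall their construction by
mapping cones (compare \cite{L,GS}), which involves no tilting theory.

\begin{lemma}\label{reflection}
Let $j$ be a sink of $Q$, let $Q'$ be obtained by reversing the arrows ending
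in $j$, and let $A'=kQ'$. There is a triangle equivalence
$\DA\to\mathcal D_{A'}$ which sends $P_x$ to the projective $A'$-module $P'_x$
for every $x\ne j$.
\end{lemma}

\begin{proof}
For a complex $X$ of representations of $Q$, the arrows ending in $j$ define a
morphism of complexes $u:U=\bigoplus_{y\to j}X_y\to X_j$. Define $\sigma X$ by
replacing $u$ with the projection $\Cone(u)[-1]\to U$. Conversely, for a
complex $Y$ of representations of $Q'$, define $\sigma^-Y$ by replacing
$v:Y_j\to V=\bigoplus_{j\to y}Y_y$ with the inclusion $V\to\Cone(v)$. Both
constructions preserve quasi-isomorphisms, shifts and cones, so they induce
triangle functors. The effect of $\sigma^-\sigma$ is to replace $X_j$ with the
mapping cylinder of $u$. Hence there is a natural quasi-isomorphism
$\sigma^-\sigma X\to X$, and dually one $Y\to\sigma\sigma^-Y$. Finally, if
$X=P_x$ with $x\ne j$, then $u$ is bijective. Its cone is then acyclic, and
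$\sigma P_x\cong P'_x$.
\end{proof}

A triangle equivalence commutes with the shifts and, by their uniqueness, with
the Serre functors. It therefore commutes with $F$, and induces an equivalence
$\CA\to\mathcal C_{A'}$ which preserves tilting objects.

The next statement is due to \cite[3.3]{BMRRT}. The idea of the proof is
Ringel's, who takes the slice having a given summand as its only source
\cite[Section 15]{R2}. The combinatorial fact in the second paragraph is well
known, compare \cite{P}.

\begin{lemma}\label{lift}
Every cluster-tilted algebra is isomorphic to $\End_{\CA}(\tilde T)$ for some
hereditary algebra $A$ and some tilting $A$-module $T$.
\end{lemma}

\begin{proof}
Let $\tilde X$ be a tilting object of $\CA$. If no $\tilde P_x[1]$ is a
summand of $\tilde X$, we are done by (C) and Lemma \ref{orbit}(a). Otherwise,
fix $x$ such that $\tilde P_x[1]$ is a summand.

As long as the quiver has a sink other than $x$, reflect at such a sink. The
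quiver stays acyclic. Between two reflections at the same point, there must be
one at each of its neighbours, in order to turn the arrows back. So if one
point were used infinitely often, then by connectedness every point would be.
As $x$ is never used, the process stops. By Lemma \ref{reflection}, we may
thus assume that $x$ is the only sink of $Q$, with $\tilde P_x[1]$ still a
summand of $\tilde X$.

Now every point $y$ has a path to $x$, whence
\[0\ne\Hom_A(P_x,P_y)\cong\Hom_{\DA}(P_x[1],P_y[1])
\subseteq\Ext^1_{\CA}(\tilde P_x[1],\tilde P_y).\]
So no $\tilde P_y$ is a summand of $\tilde X$. The tilting object
$\tilde X[1]$ then has no summand $\tilde P_y[1]$, and it has the same
endomorphism algebra as $\tilde X$. This brings us back to the first case.
\end{proof}

\subsection{The main result}

\begin{theorem}
Up to isomorphism, the cluster-tilted algebras are exactly the
relation-extensions of the tilted algebras.
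\end{theorem}

\begin{proof}
Let $T$ be a tilting module over a hereditary algebra $A$, and $C=\End_A(T)$.
Lemma \ref{orbit}(b) and Theorem \ref{bimodule} give
\[\End_{\CA}(\tilde T)\cong C\ltimes\Ext^2_C(DC,C).\]
Let $A$ and $T$ vary. By definition, the right side runs through the
relation-extensions of the tilted algebras. By Lemmas \ref{orbit}(a) and
\ref{lift}, the left side runs through the cluster-tilted algebras.
\end{proof}

\subsection{Remarks and an example}\label{remarks}

\begin{itemize}
\item[(a)] The form of \eqref{heart} considered in \cite{R1} follows without
any derived category. For $X$ projective, there are natural isomorphisms
\[\Ext^1_A(X\otimes_ADA,T)\cong\Hom_A(X,\Ext^1_A(DA,T))
\cong\Hom_A(X,\tau_A^{-1}T),\]
where $\tau_A$ is the translation in $\modd A$. Hence \eqref{res},
\eqref{two} and Lemma \ref{inj} give an isomorphism of bimodules
$\Ext^2_C(DC,C)\cong\Ext^1_A(T,\tau_A^{-1}T)$.

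\item[(b)] The classical bound on the global dimension of $C$ does not need
the tilting theorem either. A second syzygy in $\modd C$ has the form $HK$,
where $K$ is the kernel of a morphism $T'\to T''$ in $\add T$. Choose
$g:T^m\to K$ with $Hg$ surjective, and let $L$ be its kernel and $N$ its
image. Then $HN=HK$ and $\Ext^1_A(T,L)=0$. Since $A$ is hereditary and
$N\subseteq T'$, the space $\Ext^1_A(N,L)$ is a quotient of
$\Ext^1_A(T',L)=0$. So $N$ is a summand of $T^m$, and $HK$ is projective.

\item[(c)] In Lemma \ref{lift}, one cannot simply take the representative of a
tilting object provided by (C).

\begin{example}
Let $A$ be as in Example \ref{ex} and $X=S_1\oplus P_2[1]\oplus S_3$. Then
$\tilde X$ is a tilting object whose endomorphism algebra has dimension six.
But $\End_{\DA}(X)$ is hereditary of dimension four, and so equals its own
relation-extension. The proof of Lemma \ref{lift}, with $x=2$, reflects once,
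at $3$, and arrives at the quiver $1\to2\leftarrow3$. After the shift, our
object is the orbit of the tilting module $P'_3\oplus I'_2\oplus S'_3$. The
corresponding tilted algebra is the path algebra of a linearly oriented quiver
with three points. It is its own relation-extension and has dimension six, as
it should.
\end{example}
\end{itemize}

\end{document}
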